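# The Wadge hierarchy of weak MSOL properties of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Wadge degrees of the languages of infinite binary trees definable in weak monadic second-order logic (wMSOL). They are the nonzero ordinals that can be written, hereditarily, in Cantor normal form of base $\omega_1$ with coefficients below $\omega^\omega$. The hierarchy therefore has height $\varepsilon_0$, which matches the lower bound of Duparc and Murlak. It also follows that every regular $\mathbf\Delta^0_2$ tree language has difference rank below $\omega^\omega$, as conjectured by Bojańczyk, Cavallari, Place and Skrzypczak. The proof evaluates automata in a stratified model whose strata are topologies.

**Keywords:** weak monadic second-order logic, infinite trees, Wadge hierarchy, stratified models, fixpoint iteration

## 1. Introduction

Properties of infinite behaviours are often compared by continuous reductions. On Borel sets this comparison gives the Wadge hierarchy, which assigns an ordinal degree to every set. Given a logic, one would like to know which degrees its formulas reach.

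We answer this question for wMSOL over infinite binary trees. As an example, let $t_0,t_1,\dots$ be the subtrees hanging off the leftmost branch of a tree $t$. The property "some $t_i$ contains the letter $\mathtt b$, and the least such $i$ is even" is definable in wMSOL. An observer who reads $t$ level by level may change opinion any finite number of times, but learns a bound at the first $\mathtt b$ found in some $t_i$. The property has degree $\omega$. Nesting such constructions gives $\omega^2,\omega^3$, and so on.

Duparc and Murlak [8] showed in 2007 that the degrees of wMSOL properties are closed under sum, multiplication by $\omega$, and a form of exponentiation in base $\omega_1$. So these degrees have order type at least $\varepsilon_0$. They left open whether the bound is tight. The question was open even for countable degrees. Bojańczyk, Cavallari, Place and Skrzypczak [3, Section 1] ask whether the difference ranks of regular $\mathbf\Delta^0_2$ languages stop at $\omega^\omega$, and conjecture that they do.

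We settle both questions. There are two contributions:

- A stabilisation theorem. We evaluate formulas with transfinite fixpoint iterations in a stratified model. If a formula over the states of a Büchi automaton is satisfiable with its iterations cut at $\omega^N$, for every finite $N$, then it is satisfiable uncut.
- The complete list of Wadge degrees of wMSOL properties. Stabilisation shows that no coefficient of a degree reaches $\omega^\omega$. A construction shows that this is the only restriction within the finite Borel ranks.

The model resembles that of Salvati and Walukiewicz [17]. They interpret a weak automaton in a sequence of strata, each refining the previous one through a Galois connection. Fixpoints are computed one stratum at a time, with the lower strata held fixed. Here stratum $k$ is a topology made of $\mathbf\Sigma^0_k$ sets, and the Galois connection is closure. A closed set computed on stratum $k$ is held fixed by declaring it open on stratum $k+1$. The lattices of [17] are finite, so iterations stop after finitely many steps. Our iterations are transfinite, and their lengths are the coefficients of the Wadge degree. We borrow the language of strata, but use no theorem of [17].

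*Related work.* The Wadge hierarchy has height $\omega^\omega$ for regular languages of infinite words [22], and $\omega^{\omega\cdot3}+3$ for deterministic tree languages [13]. For wMSOL, Skurczyński [19] showed that all finite Borel ranks occur. The closest results to ours are those of [8], continued in [7], and the effective characterisations of the first $\omega$ degrees and of $\mathbf\Delta^0_2$ in [3]. Our construction of languages adapts the operations of [8]. It also covers degrees such as $\omega_1^\omega$, which those three operations do not generate.

Gaps for other ordinal ranks attached to automata appear in [18] and [15], where the threshold is $\omega^2$. Indecomposable ordinals play a role in our proof similar to their role in Delhommé's bound on automatic ordinals [5].

Several techniques are classical. Closures in refined topologies were used for separation by Louveau [11]. The forcing in Section 4.3 follows Steel's retagging method [20] and the back-and-forth constructions of Ash and Knight [2]. Building Büchi runs from finite pieces goes back to Rabin [16].

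*Organization of the paper.* Section 2 recalls automata and Wadge degrees. Section 3 states the classification and its consequences. Section 4 introduces the model and proves the stabilisation theorem. Section 5 derives the restriction on degrees, and Section 6 constructs a language of each permitted degree.

## 2. Preliminaries

A *space* is a nonempty zero-dimensional Polish space. We use the standard notation for Borel classes [10].

**Trees and automata.** Fix a finite alphabet $\Sigma$ with at least two letters, one of which is $\mathtt b$. The space $T$ of *trees* consists of the maps $t:\{0,1\}^*\to\Sigma$. The subtree of $t$ at $v$ is $t.v$. A *prefix of depth $n$* is a map $p:\{0,1\}^{<n}\to\Sigma$, and the *cylinder* $[p]$ is the set of trees extending $p$. A language $L\subseteq T$ is *weak* if it is definable in wMSOL, or equivalently if it is recognised by a weak alternating automaton [12].

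A *Büchi automaton* has a finite set $Q$ of states, a set of accepting states, and transitions in $Q\times\Sigma\times Q\times Q$. By adding a rejecting sink, we assume that there is a transition for every state and letter. A run is accepting if every branch visits accepting states infinitely often. We write $L_q$ for the set of trees that have an accepting run from $q$. A run on a prefix of depth $n$ is a map $\{0,1\}^{\le n}\to Q$ respecting the transitions.

**Theorem 2.1.**

1. A weak language and its complement are both recognised by Büchi automata [16].
2. Weak languages are Borel sets of finite rank (see [14]).
3. For every $k\ge1$ there is a weak $\mathbf\Pi^0_k$-complete language [19].

**Wadge degrees.** For subsets $A\subseteq X$ and $B\subseteq Y$ of spaces, we write $A\le_W B$ if $A=f^{-1}(B)$ for some continuous $f:X\to Y$. A set $A$ is *self-dual* if $A\le_W A^c$. Wadge's lemma says that Borel sets satisfy $A\le_W B$ or $B\le_W A^c$ [10, 21.14].

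Let $\Lambda$ be a countable alphabet with a distinguished *blank* letter. A set $A\subseteq\Lambda^\omega$ is *conciliatory* if membership in $A$ depends only on the sequence of nonblank letters. New letters can be added and treated like blanks, so countably many conciliatory sets may be assumed to share an alphabet. We use three operations of Duparc.

- *Sum.* The set $A+B$ uses two new letters $+$ and $-$. A word without signs is in $A+B$ iff it is in $B$. Otherwise, let $y$ be the part after the first sign, with further signs turned into blanks. The word is in $A+B$ iff the first sign is $+$ and $y\in A$, or it is $-$ and $y\notin A$.
- *Supremum.* The set $\sup_iA_i$ uses the indices $i$ as new letters. A word belongs to it iff it contains an index, and the part after the first index $i$, with further indices turned into blanks, is in $A_i$.
- *Erasure.* The set $A^\sim$ uses a new letter, the eraser. Each occurrence erases the last nonblank letter of $\Lambda$ not yet erased, if there is one. Let $\mathrm{er}(x)$ be $x$ with erasers and erased letters turned into blanks. Then $A^\sim=\mathrm{er}^{-1}(A)$.

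Preimages of open sets under $\mathrm{er}$ are $\mathbf\Sigma^0_2$. Let $E=\sup\{\omega_1,\omega_1^{\omega_1},\omega_1^{\omega_1^{\omega_1}},\dots\}$. For $1\le b<E$, with $n$ ranging over natural numbers, put
$$
\exp(b)=\begin{cases}\omega_1^{\,b-1}&\text{if $b$ is finite},\\ \omega_1^{\,b}&\text{if }b=\lambda+n\text{ and }\operatorname{cf}\lambda=\omega_1,\\ \omega_1^{\,b+1}&\text{if }b=\lambda+n\text{ and }\operatorname{cf}\lambda=\omega.\end{cases}
$$

**Theorem 2.2 (Wadge [21], Duparc [6]).** Up to Wadge equivalence, the conciliatory Borel sets of finite rank are exactly the non-self-dual Borel sets of finite rank. Their equivalence classes come in complementary pairs. The pairs are well-ordered by $\le_W$ and numbered by the ordinals $1\le d<E$. Write $\deg A$ for the number of the pair of $A$. Then
$$
\deg\emptyset=1,\qquad \deg(A+B)=\deg A+\deg B,\qquad \deg A^\sim=\exp(\deg A).
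$$
Moreover, $\deg(\sup_iA_i)=\sup_i\deg A_i$ whenever this supremum is below $E$ and is not attained.

For any Borel set $L$ of finite rank, let $\deg L$ be the least degree of a conciliatory set to which $L$ reduces. In the compact space $T$, every self-dual Borel set is equivalent to the disjoint union $A\oplus A^c$ for some non-self-dual $A$ (see [1]). If it has finite rank, its degree is thus $\deg A+1$.

By Cantor normal form, every ordinal $1\le d<E$ can be written as
$$
d=e+\omega_1^{\alpha}\cdot\omega^{\gamma},\qquad e,\alpha<d,\quad\gamma<\omega_1, \tag{1}
$$
where the last summand is the last term of the normal form in base $\omega$. If $\alpha>0$, then either $\operatorname{cf}\alpha=\omega$, or $\omega_1^\alpha=\exp(b)$ for some $b<d$ that differs from $\alpha$ by at most one. Also, $\operatorname{cf}d=\omega$ iff $\gamma\ge1$ or $\operatorname{cf}\alpha=\omega$.

## 3. Wadge degrees for wMSOL

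This section states the classification. Its proof occupies the three sections that follow.

**Definition 3.1.** The *small* ordinals form the least set that contains $0$, is closed under addition, and contains $\omega_1^\alpha\cdot\omega^n$ for every small $\alpha$ and every $n<\omega$.

Thus the small ordinals are those with a finite hereditary normal form in base $\omega_1$ whose coefficients are all below $\omega^\omega$. In (1), $d$ is small iff $e$ and $\alpha$ are small and $\gamma$ is finite.

**Theorem 3.2.**

1. The degree of every weak language is small.
2. Every non-self-dual Borel set of small degree is Wadge equivalent to a weak language.

**Corollary 3.3.** The Wadge hierarchy of weak languages consists of one complementary pair for each small $d\ge1$, each pair followed by one self-dual class. Its height is $\varepsilon_0$.

*Proof.* Theorem 3.2 gives the pairs. If $A$ is equivalent to a weak language, so is $A\oplus A^c$. Conversely, if $A\oplus A^c$ is equivalent to a weak language, then $\deg A+1$ is small, and so is $\deg A$.

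For the height, replace $\omega_1$ by $\omega^\omega$ throughout the normal form of a small ordinal. This produces exactly the hereditary normal forms in base $\omega^\omega$, which denote the ordinals below $\varepsilon_0$. Both kinds of normal form are compared by the same lexicographic rule. So the small ordinals have order type $\varepsilon_0$. Finally, $2\cdot\varepsilon_0=\varepsilon_0$. ∎

**Corollary 3.4.** Every regular tree language in $\mathbf\Delta^0_2$ belongs to a difference class $D_\xi(\mathbf\Sigma^0_1)$ with $\xi<\omega^\omega$. The bound $\omega^\omega$ is optimal.

*Proof.* Every regular $\mathbf\Pi^0_2$ language is weak [4]. The $\mathbf\Delta^0_2$ sets are those of countable degree, and the complete sets of $D_\xi(\mathbf\Sigma^0_1)$ have degree $1+\xi$ [21]. The countable small ordinals are the ordinals below $\omega^\omega$. ∎

**Example 3.5.** In the property from the introduction, replace "contains $\mathtt b$" by "has finitely many $\mathtt b$'s on its leftmost branch". The result is complete for $D_\omega(\mathbf\Sigma^0_2)$, of degree $\omega_1^{\omega+1}$. Now require also that the leftmost branch of $t$ has a first $\mathtt b$, at some depth $n\ge i$. The degree drops to $\omega_1^\omega$.

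On the other hand, no weak language has degree $\omega_1+\omega^\omega$ or $\omega_1\cdot\omega^\omega$, although both lie below the degree $\omega_1^2$ of a weak language. So Theorem 3.2 cannot be proved by bounding the degree of each language from above. Every coefficient has to be controlled.

## 4. Models for weak languages

We first define formulas and their values in a stratified family of topologies. We then prove two properties of transfinite iterations. Automata enter only in the last subsection.

### 4.1. A stratified semantics

Formulas denote filters on a set $X$, and we allow the improper filter. Write $\mathcal F\le\mathcal G$ when $\mathcal G\subseteq\mathcal F$. We identify a set with the filter of its supersets, so that $\le$ extends inclusion of sets. The filters $\mathcal F\wedge\mathcal G$ and $\mathcal F\vee\mathcal G$ are generated by the sets $F\cap G$ and $F\cup G$ respectively, for $F\in\mathcal F$ and $G\in\mathcal G$.

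*Formulas* over a set of atoms $a$ are given by
$$
\varphi::=a\ \mid\ \varphi\wedge\varphi\ \mid\ \Diamond_k\varphi\ \mid\ !\varphi\ \mid\ \partial_k^\gamma(\varphi,\varphi),
$$
where $k\ge1$ is a *level* and $1\le\gamma<\omega_1$ is an *exponent*. Two formulas have the same *shape* if they differ only in the atoms at their leaves.

Let $\tau=(\tau_1,\tau_2,\dots)$ be a sequence of topologies on $X$, with closure operators $\mathrm{cl}_k$. Suppose that the atoms are subsets of $X$. The value $[\![\varphi]\!]$ is defined as follows.

- An atom denotes itself, and $\wedge$ denotes the operation above.
- $[\![\Diamond_k\varphi]\!]$ is generated by the sets $\mathrm{cl}_kF$ for $F\in[\![\varphi]\!]$.
- $[\![!\varphi]\!]$ is the set $\bigcap[\![\varphi]\!]$.
- For $\partial^\gamma_k(\varphi,\psi)$, put
$$
\Theta(C)=\bigcap_{F\in[\![\varphi]\!]}\mathrm{cl}_k(C\cap F)\ \cap\bigcap_{G\in[\![\psi]\!]}\mathrm{cl}_k(C\cap G).
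$$
The *stages* are $C^0=X$, $C^{\nu+1}=\Theta(C^\nu)$, and $C^\lambda=\bigcap_{\nu<\lambda}C^\nu$ at limits. They form a decreasing sequence of $\tau_k$-closed sets. The value is the filter generated by the $C^\nu$ with $\nu<\omega^\gamma$.

So $\partial_k^\gamma$ describes an initial part of a greatest fixpoint computation on stratum $k$. For example, the stages of $\partial_1^\gamma(L,L^c)$ are the iterated boundaries of $L$ used in Hausdorff's analysis of $\mathbf\Delta^0_2$ sets.

All connectives are monotone. The value of a formula can only decrease when exponents grow or topologies are refined.

A formula is *plain* if it is built by $\wedge$ and the $\Diamond_k$ from atoms and formulas $!\varphi$, with $\varphi$ arbitrary. Plain formulas denote sets. The *conjuncts* of a plain formula are obtained by splitting its outermost conjunctions. Each is an atom, a formula $!\varphi$, or a formula $\Diamond_k\chi$ with $\chi$ plain.

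**Definition 4.1.** A *tower* on a space $X$ is a sequence $\tau_1\subseteq\tau_2\subseteq\cdots$ of second countable topologies, such that $\tau_1$ is the topology of $X$ and $\tau_k\subseteq\mathbf\Sigma^0_k(X)$. A plain formula is *satisfiable* if its value is nonempty in every tower.

Countably many towers have a common refinement. Given countably many $\mathbf\Sigma^0_k$ sets for each $k$, we can also refine a tower so that they become $\tau_k$-open. In both cases we take the generated topologies.

**Lemma 4.2.** Let $\tau$ and $\sigma$ be sequences of topologies on $X$ and $Y$. Let $\varphi$ and $\psi$ be formulas of the same shape over subsets of $X$ and $Y$, and let $f:U\to Y$ with $U\subseteq X$. Assume that:

- $f(A\cap U)\subseteq B$ whenever $A$ and $B$ are the atoms at corresponding leaves;
- for every level $k$ in the formulas, $U$ is $\tau_k$-open and $f$ is continuous from $\tau_k$ to $\sigma_k$.

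Then every $G\in[\![\psi]\!]$ contains $f(F\cap U)$ for some $F\in[\![\varphi]\!]$.

*Proof.* The proof is by induction on the shape. Atoms, $\wedge$ and $!$ are immediate. For $\Diamond_k$, use $f(U\cap\mathrm{cl}_kF)\subseteq\mathrm{cl}_kf(U\cap F)$. For $\partial_k^\gamma$, the same inclusion shows by induction on $\nu$ that $f$ maps $U\cap C^\nu$ into the $\nu$-th stage in $Y$. ∎

### 4.2. Iterations in a stratified semantics

The next lemma will let us choose one finite run for each leaf of a formula, even though an iteration consults that leaf infinitely often. It is the reason why iterations have lengths of the form $\omega^\gamma$.

**Lemma 4.3.** For each leaf of $\varphi$, let a finite nonempty family of sets covering its atom be given. Then $[\![\varphi]\!]\le\bigvee_{\varphi'}[\![\varphi']\!]$, where $\varphi'$ ranges over the formulas obtained by putting at each leaf one set from its family.

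*Proof.* It suffices to show that every connective preserves binary joins in each argument. This is clear for $\wedge$, $\Diamond_k$ and $!$.

Consider $\partial_k^\gamma$ with first argument $\mathcal F_1\vee\mathcal F_2$; the second argument is symmetric. Let $\Theta_i$ and $C_i^\nu$ be the operator and the stages obtained with $\mathcal F_i$ alone. Then $\Theta(C)=\Theta_1(C)\cup\Theta_2(C)$ for all $C$. Write $\#$ for the natural sum of ordinals. We prove by induction on $\alpha\#\beta$ that
$$
C^{\alpha\#\beta}\subseteq C_1^\alpha\cup C_2^\beta. \tag{2}
$$

Let $x\notin C_1^\alpha\cup C_2^\beta$. There are $\alpha'<\alpha$ and $\beta'<\beta$ such that $x$ lies in the $\tau_k$-open set
$$
U=X\setminus(C_1^{\alpha'+1}\cup C_2^{\beta'+1}).
$$
Put $\delta=(\alpha'\#\beta')+1$, so that $\delta+1\le\alpha\#\beta$. The induction hypothesis for $(\alpha',\beta'+1)$ and for $(\alpha'+1,\beta')$ gives $C^\delta\cap U\subseteq C_1^{\alpha'}\cap C_2^{\beta'}$. Since $U$ is open,
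$$
C^{\delta+1}\cap U\subseteq\Theta(C^\delta\cap U)\subseteq\Theta_1(C_1^{\alpha'})\cup\Theta_2(C_2^{\beta'})=X\setminus U.
$$
Hence $x\notin C^{\delta+1}$, which proves (2).

The ordinals below $\omega^\gamma$ are closed under $\#$. So (2), together with monotonicity, shows that $\partial_k^\gamma$ preserves the join. ∎

We next describe a base of each filter by plain formulas, called *instances*. Abbreviate $\Diamond_k\varphi\wedge\Diamond_k\psi$ by $\partial_k^0(\varphi,\psi)$.

- An atom, or a formula $!\varphi$, is its own only instance.
- The instances of $\varphi\wedge\psi$ and $\Diamond_k\varphi$ are the formulas $\varphi'\wedge\psi'$ and $\Diamond_k\varphi'$, for instances $\varphi'$ of $\varphi$ and $\psi'$ of $\psi$.
- The instances of $\partial_k^\gamma(\varphi,\psi)$ are the formulas $I_{\beta,j}$, for $0\le\beta<\gamma$ and $j\ge1$, where
$$
I_{\beta,1}=\ !\partial_k^\beta(\varphi,\psi),\qquad I_{\beta,j+1}=\ !\partial_k^\beta(\varphi\wedge I_{\beta,j},\ \psi\wedge I_{\beta,j}).
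$$

A formula has countably many instances, and a plain formula is its own only instance. For $N\ge1$, the *truncation* $\varphi^{(N)}$ is obtained by replacing each exponent $\gamma$ by $\min(\gamma,N)$.

**Lemma 4.4.** For every sequence of topologies:

1. The values of the instances of $\varphi$ form a base of $[\![\varphi]\!]$.
2. If $\chi$ is an instance of $\varphi$, then $[\![\varphi^{(N+1)}]\!]\le[\![\chi^{(N)}]\!]$.

*Proof.* Both parts are proved by induction on the formula. Only the case $\partial_k^\gamma(\varphi,\psi)$ needs an argument.

If both arguments are intersected with $C^\mu$, the stage $\nu\ge1$ becomes $C^{\mu+\nu}$. Hence $[\![I_{\beta,j}]\!]=C^{\omega^\beta\cdot j}$. The ordinals $\omega^\beta\cdot j$ are cofinal in $\omega^\gamma$, which proves (1).

For (2), put $\gamma'=\min(\gamma,N+1)$. Since $\beta<\gamma$, we have $\min(\beta,N)<\gamma'$. So $I_{\beta,j}^{(N)}$ is an instance of $\partial_k^{\gamma'}(\varphi^{(N)},\psi^{(N)})$. Now apply (1) and monotonicity. ∎

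### 4.3. Stabilisation of iterations

Fix a Büchi automaton. In a formula over $Q$, the atom $q$ stands for $L_q\subseteq T$. Call a plain formula over $Q$ *robust* if all its truncations are satisfiable.

**Theorem 4.5.** Every robust formula is satisfiable.

The proof takes the rest of this section. We show that robustness is preserved by several operations, and then use these operations to build a generic tree.

**Lemma 4.6.** Let $\varphi$ be robust.

1. If $\Diamond_k\chi$ is a conjunct of $\varphi$, then $\chi$ is robust.
2. If $\Diamond_{k+1}\chi$ is a conjunct of $\varphi$, with $k\ge1$, then $\chi\wedge\Diamond_k\varphi$ is robust.
3. If $!\chi$ is a conjunct of $\varphi$ and $\chi'$ is an instance of $\chi$, then $\varphi\wedge\chi'$ is robust.

*Proof.* Part (1) is clear, and (3) follows from Lemma 4.4(2).

For (2), suppose that $(\chi\wedge\Diamond_k\varphi)^{(N)}$ is empty in some tower. Let $O=\mathrm{cl}_k[\![\varphi^{(N)}]\!]$, computed in that tower. It is a $\mathbf\Pi^0_k$ set, so we can refine the tower to make $O$ open at level $k+1$. Values only decrease. So $[\![\varphi^{(N)}]\!]$ is still contained in $O$, and $[\![\chi^{(N)}]\!]$ is still disjoint from $O$. Now $\mathrm{cl}_{k+1}[\![\chi^{(N)}]\!]$ is disjoint from $O$ too, and it contains $[\![\varphi^{(N)}]\!]$. Thus $\varphi^{(N)}$ is empty, a contradiction. ∎

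Let $\chi$ be a formula whose atoms are runs on one prefix. We write $\chi@v$ for the formula over $Q$ obtained by replacing each run $r$ by $r(v)$. We call $\chi@\epsilon$ the *source* of $\chi$. The next lemma is where the finiteness of $Q$ is used.

**Lemma 4.7.** Let $\varphi$ be robust. For all sufficiently large $m$ there are a prefix $p$ of depth $m$ and a formula $\chi$ over runs on $p$, with source $\varphi$, such that:

- $\chi@v$ is robust for every $v\in\{0,1\}^m$;
- every run that is a conjunct of $\chi$ visits an accepting state below the root on every maximal path.

*Proof.* There are finitely many formulas over $Q$ with the shape of $\varphi$. So there are a number $N$ and a tower in which the $N$-th truncation of each non-robust one is empty. Refine the tower by adding, at every level, the preimages of its open sets under all maps $t\mapsto t.v$. These maps are then continuous at every level.

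Since $\varphi$ is robust, there is a tree $t\in[\![\varphi^{(N)}]\!]$. For each conjunct of $\varphi$ that is a state, fix an accepting run on $t$ from that state. By König's lemma, for all large $m$ these runs visit an accepting state below the root on every path of length $m$. Let $p$ be the prefix of $t$ of depth $m$.

For a run $r$ on $p$, put
$$
A_r=\{s\in[p]: s.v\in L_{r(v)}\text{ for all }v\in\{0,1\}^m\}\ \cup\ (T\setminus[p]).
$$
Each $L_q$ is covered by the sets $A_r$ with $r(\epsilon)=q$. Apply Lemma 4.3 to the non-atomic conjuncts of $\varphi^{(N)}$, and use the fixed runs for the atomic ones. We obtain a formula $\chi$ with source $\varphi$ such that $t\in[\![\chi^{(N)}]\!]$ when each $r$ is read as $A_r$.

Let $v\in\{0,1\}^m$. Lemma 4.2, with $U=[p]$ and $f(s)=s.v$, gives $t.v\in[\![(\chi@v)^{(N)}]\!]$. By the choice of $N$ and of the tower, $\chi@v$ is robust. ∎

Fix a robust formula $\varphi_0$. From now on, all exponents are bounded by a countable ordinal that bounds those of $\varphi_0$.

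**Definition 4.8.** A *condition* consists of a prefix $p$, of some depth $n$, and a plain formula $\varphi$ over runs on $p$ such that $\varphi@v$ is robust for all $v\in\{0,1\}^n$.

A *prolongation* of a formula over runs is a formula of the same shape in which the run at each leaf has been extended. A condition $(p',\varphi')$ *extends* $(p,\varphi)$ if $p'$ extends $p$ and every conjunct of $\varphi$ has a prolongation among the conjuncts of $\varphi'$.

We usually leave the prefix implicit. There are countably many conditions, and extension is a preorder. The three operations of Lemma 4.6 turn conditions into conditions with the same prefix, since we can apply the lemma at every $v$.

A set of conditions is *dense* if every condition has an extension in it. Let $D_j$ be the set of conditions of depth at least $j$ in which every atomic conjunct visits accepting states at least $j$ times on every maximal path. This set is dense: apply Lemma 4.7 at all $v\in\{0,1\}^n$ with a common $m$, graft the results onto the condition, and repeat $j$ times.

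A *chain* is a sequence of conditions, each extending the previous one, that meets every $D_j$. Its prefixes converge to a tree, its *limit*. We say that $\varphi$ *forces* $Z\subseteq T$ if there are countably many dense sets with the following property: every chain that meets them all and contains an extension of $\varphi$ has its limit in $Z$. The usual facts hold.

- **(F1)** Forcing is preserved by extending the condition. The sets forced by a condition are closed under supersets and countable intersections. They include the cylinder of its prefix, and do not include $\emptyset$.
- **(F2)** If every extension of $\varphi$ has an extension forcing $Z$, then $\varphi$ forces $Z$.
- **(F3)** If $Z$ is Borel, every condition has an extension forcing $Z$ or $Z^c$. If $\varphi$ forces a countable union of Borel sets, some extension of $\varphi$ forces one of them.

For (F1), note that from any condition we can build a chain meeting countably many given dense sets. For (F2), collect the witnessing dense sets of all conditions that force $Z$. Add the dense set of conditions that force $Z$ or have no common extension with $\varphi$.

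The first claim of (F3) holds for cylinders and is preserved by complement. Suppose it holds for each $Z_j$, and no extension of $\varphi$ forces any $Z_j$. Then $\varphi$ forces $\bigcap_jZ_j^c$ by (F2) and (F1). This gives the step for unions, and also the second claim.

**Lemma 4.9.** Let $\Diamond_k\chi$ be a conjunct of a condition $\varphi$. If $\varphi$ forces a set $Z\in\mathbf\Sigma^0_k$, then some extension of $\chi$ forces $Z$.

*Proof.* We use induction on $k$. Write $Z=\bigcup_jZ_j$, where the $Z_j$ are cylinders if $k=1$, and $\mathbf\Pi^0_{k-1}$ sets otherwise. By (F3), some extension $\varphi'$ of $\varphi$ forces some $Z_j$. It has a conjunct $\Diamond_k\chi'$, where $\chi'$ is a prolongation of $\chi$. Thus $\chi'$ is a condition extending $\chi$.

If $k=1$, take $\varphi'$ at least as deep as the cylinder $Z_j$. By (F1), the cylinder of its prefix is contained in $Z_j$. The condition $\chi'$ has the same prefix, so it forces $Z_j$.

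If $k>1$, then $\chi''=\chi'\wedge\Diamond_{k-1}\varphi'$ is a condition by Lemma 4.6(2), and it extends $\chi$. We claim that it forces $Z_j$. Otherwise, by (F2) and (F3), some extension of $\chi''$ forces the $\mathbf\Sigma^0_{k-1}$ set $Z_j^c$. That extension has a conjunct $\Diamond_{k-1}\varphi''$, with $\varphi''$ a prolongation of $\varphi'$. By the induction hypothesis, some extension of $\varphi''$ forces $Z_j^c$. It also extends $\varphi'$, so it forces $Z_j$. This contradicts (F1). ∎

*Proof of Theorem 4.5.* Fix a tower. A condition *asserts* a plain formula $\psi$ over $Q$ if each conjunct of $\psi$ is the source of one of its conjuncts. This property passes to extensions. Call $\psi$ *sound* if every condition asserting $\psi$ forces $[\![\psi]\!]$. Call a formula over $Q$ *good* if all its instances are sound. We show that atoms are good and that each connective preserves goodness.

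*Atoms.* Suppose that a chain contains a condition asserting $q$. Starting from a conjunct with source $q$, choose successive prolongations among the conjuncts of the later conditions. Their union is a run from $q$ on the limit. It is accepting because the chain meets every $D_j$.

*Conjunction.* This follows from (F1).

*The connective $\Diamond_k$.* Let $\psi$ be sound, and let $\varphi$ assert $\Diamond_k\psi$. The set $O=T\setminus\mathrm{cl}_k[\![\psi]\!]$ is $\mathbf\Sigma^0_k$. If $\varphi$ does not force $O^c$, then some extension of $\varphi$ forces $O$. That extension has a conjunct $\Diamond_k\chi$ where $\chi$ has source $\psi$. By Lemma 4.9, some extension of $\chi$ forces $O$. By soundness it also forces $[\![\psi]\!]$, which is disjoint from $O$. This contradicts (F1).

*The connective $!$.* Let $\psi$ be good, let $\varphi$ assert $!\psi$, and let $\psi'$ be an instance of $\psi$. Every extension of $\varphi$ has a conjunct $!\chi$ where $\chi$ has source $\psi$. By Lemma 4.6(3) we can add to it the corresponding instance of $\chi$, whose source is $\psi'$. So $\varphi$ forces $[\![\psi']\!]$ by (F2). By Lemma 4.4(1), $[\![!\psi]\!]$ is the intersection of these countably many sets. Hence $\varphi$ forces it.

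*The connective $\partial_k^\gamma$.* We use induction on $\gamma$, for all good arguments at once. Each instance $I_{\beta,j}$ is built from the arguments by $\wedge$, $\Diamond_k$, $!$ and $\partial_k^\beta$ with $\beta<\gamma$. So it is good. Being plain, it is sound.

Thus all formulas are good, and $\varphi_0$ is sound. With the prefix of depth $0$, the formula $\varphi_0$ is a condition asserting itself. It forces $[\![\varphi_0]\!]$, which is therefore nonempty. ∎

## 5. From models to Wadge degrees

We now express the statement $\deg L>d$ by formulas. We first do this with infinite conjunctions, and then fold those into the connectives $!$ and $\partial$.

Formulas in this section have two atoms, $\mathsf p$ and $\mathsf n$. For a formula $\theta$, let $\bar\theta$ be $\theta$ with the two atoms exchanged, and let $\theta^\uparrow$ be $\theta$ with all levels increased by one. Put
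$$
\langle\theta\rangle=\Diamond_1\theta\wedge\Diamond_1\bar\theta.
$$
The value of $\langle\theta\rangle$ does not change when the atoms are exchanged.

A *test* is built from the atoms by the $\Diamond_k$ and countable conjunctions, the latter read as intersections. Lemma 4.2 holds for tests with the same proof. For a test or plain formula $\theta$ and a subset $L$ of a space, write $L\models\theta$ if $\theta$ is satisfiable with $\mathsf p=L$ and $\mathsf n=L^c$. Pulling towers back along continuous maps and applying Lemma 4.2 gives two facts.

- **(T1)** If $f$ reduces $A$ to $L$ and $A\models\theta$, then in every tower the value of $\theta$ for $L$ meets the image of $f$. In particular, $L\models\theta$.
- **(T2)** Let $U$ be open, and suppose that $L\cap U$, as a subset of $U$, reduces to $A$. If $A\not\models\theta$, then in all sufficiently fine towers the value of $\theta$ for $L$ is disjoint from $U$.

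The *standard tests* and their degrees are generated by the following rules.

- $\mathsf p$ has degree $1$.
- If $\eta$ has degree $b$, then $\eta^\uparrow$ has degree $\exp(b)$.
- If moreover $\theta$ has degree $e$, then $\eta^\uparrow\wedge\langle\theta\rangle$ has degree $e+\exp(b)$.
- If countably many $\theta_i$ have degrees with an unattained supremum $d<E$, then $\mathsf p\wedge\bigwedge_i\langle\theta_i\rangle$ has degree $d$.

The value of a standard test is always contained in that of $\mathsf p$.

**Lemma 5.1.** Let $\theta$ be a standard test of degree $d$, and let $L$ be Borel of finite rank. Then $\deg L>d$ iff $L\models\theta$ and $L\models\bar\theta$.

*Proof.* It suffices to find a *witness* for $\theta$, that is, a conciliatory set $A$ of degree $d$ with $A\models\theta$ and $A\not\models\bar\theta$. Indeed, if $\deg L>d$, then $A$ and $A^c$ reduce to $L$ by Wadge's lemma, and (T1) applies. If $\deg L\le d$, then $L$ reduces to $A$ or to $A^c$, so by (T1) it fails one of the two tests.

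We construct witnesses by induction. The whole space is a witness for $\mathsf p$.

*The test $\eta^\uparrow$.* Let $A\subseteq\Lambda^\omega$ be a witness for $\eta$. We show that $A^\sim$ is a witness for $\eta^\uparrow$. Let $X$ be the space of $A^\sim$. Evaluating $\eta^\uparrow$ in a tower $\tau$ amounts to evaluating $\eta$ in $(\tau_2,\tau_3,\dots)$.

Let $\sigma$ be a tower in which $\bar\eta$ is empty for $A$. There is a tower $\tau$ on $X$ with $\mathrm{er}^{-1}(\sigma_k)\subseteq\tau_{k+1}$ for all $k$. By Lemma 4.2, $\bar\eta^\uparrow$ is empty for $A^\sim$ in $\tau$.

For the other half we use the method of Friedberg's jump inversion [9]. Let $\tau$ be any tower on $X$. For every $k\ge1$, write each basic set of $\tau_{k+1}$ as a $\mathbf\Sigma^0_{k+1}$ expression in closed sets. Let $F_0,F_1,\dots$ list all the closed sets used. We construct a reduction $g$ of $A$ to $A^\sim$ such that every $g^{-1}(F_i)$ is clopen. Then $g^{-1}(\tau_{k+1})\subseteq\mathbf\Sigma^0_k$, so these preimages can be put at level $k$ of a tower on $\Lambda^\omega$. Since $A\models\eta$, Lemma 4.2 shows that $\eta^\uparrow$ is nonempty for $A^\sim$ in $\tau$.

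Call a finite word *harmless* if none of its prefixes has more erasers than nonblank letters of $\Lambda$. Given $y=y_0y_1\cdots$, define finite words $w_i$, starting with the empty word. If there is a harmless $u$ such that no element of $F_i$ begins with $w_iu$, choose one, depending only on $i$ and $w_i$. Append to $u$ just enough erasers to erase all its nonblank letters. If there is no such $u$, let $u$ be empty. Put $w_{i+1}=w_iuy_i$, and let $g(y)$ be the limit of the $w_i$.

The word $\mathrm{er}(g(y))$ equals $y$ up to blanks, so $g$ is a reduction. If $u$ exists at step $i$, then $g(y)\notin F_i$. Otherwise $g(y)\in F_i$, because $F_i$ is closed and every finite continuation of $w_i$ along $g(y)$ is harmless. Thus membership of $g(y)$ in $F_i$ depends only on $y_0\cdots y_{i-1}$.

*The test $\eta^\uparrow\wedge\langle\theta\rangle$.* Let $A$ and $B$ be witnesses for $\theta$ and $\eta^\uparrow$. We evaluate tests for $A+B$. Let $S=\Lambda^\omega$ be the closed set of words without signs, and let $u$ range over $\Lambda^*$.

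By (T1), in every tower $[\![\theta]\!]$ meets each cylinder $[u+]$, and $[\![\bar\theta]\!]$ meets each cylinder $[u-]$. So $S\subseteq[\![\langle\theta\rangle]\!]$. By (T1) again, $[\![\eta^\uparrow]\!]$ meets $S$. Hence $A+B\models\eta^\uparrow\wedge\langle\theta\rangle$.

By (T2), in sufficiently fine towers $[\![\bar\theta]\!]$ misses all $[u+]$ and $[\![\theta]\!]$ misses all $[u-]$. Then $[\![\langle\theta\rangle]\!]=S$. Take a tower $\sigma$ on $S$ in which $\bar\eta^\uparrow$ is empty for $B$. Refine the tower on the whole space so that, for $k\ge2$, all $\sigma_k$-open sets are open at level $k$. Level $1$ does not occur in $\eta^\uparrow$, so Lemma 4.2 applies to the identity on $U=S$. It shows that $[\![\bar\eta^\uparrow]\!]$ misses $S$. Thus $A+B$ is a witness.

*The test $\mathsf p\wedge\bigwedge_i\langle\theta_i\rangle$.* Let $A_i$ be a witness for $\theta_i$. We evaluate tests for $(\sup_iA_i)^c$. Let $S$ be the set of words without indices, which is contained in this complement.

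For every $i$ there is $j$ with $\deg A_j>\deg A_i$. By the induction hypothesis, $A_j^c$ satisfies both $\theta_i$ and $\bar\theta_i$. So (T1), applied to the cylinders $[uj]$, gives $S\subseteq[\![\langle\theta_i\rangle]\!]$ in every tower. By (T2), in sufficiently fine towers $[\![\langle\theta_i\rangle]\!]$ misses every cylinder $[ui]$. The intersection of the sets $[\![\langle\theta_i\rangle]\!]$ therefore always contains $S$, and equals $S$ in some tower. So $(\sup_iA_i)^c$ is a witness.

In each case Theorem 2.2 gives the required degree. ∎

**Definition 5.2.** *Descriptions* are the formulas generated by the following rules. Each is either *exact* or *approximating*, and has an ordinal *weight*.

1. $\mathsf p$ is exact, of weight $1$.
2. Let $H$ be a description of weight $b$. Put $a=\exp(b)$ if $H$ is exact, and $a=\omega_1^b$ if $H$ is approximating. Let $K$ be $H^\uparrow\wedge\langle F\rangle$, where $F$ is exact of weight $e$, or else let $K=H^\uparrow$ and $e=0$. Then:
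   - (a) $K$ is a description of the same kind as $H$, of weight $e+a$;
   - (b) for $1\le\gamma<\omega_1$, the formula $\mathsf p\wedge\partial_1^\gamma(K,\bar K)$ is approximating, of weight $e+a\cdot\omega^\gamma$.
3. If $H$ is approximating, then $\mathsf p\wedge{!\langle H\rangle}$ is exact, of the same weight.

Exact descriptions are plain formulas.

**Lemma 5.3.** An exact description of weight $d$ has the same value as some standard test of degree $d$. For an approximating description of weight $d$, there are countably many standard tests whose values form a base of its value, and whose degrees are below $d$ with supremum $d$. The tests do not depend on the topologies or on the interpretation of the atoms.

*Proof.* We use induction on the description. Rules 1, 2(a) and 3 follow the rules for standard tests. In the approximating case of 2(a), we use that the ordinals $\exp(b')$ with $b'<b$ are cofinal in $\omega_1^b$ when $b$ is a limit.

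Consider rule 2(b). Let $\Theta$ and $C^\nu$ be the operator and the stages of $\partial_1^\gamma(K,\bar K)$. We identify formulas with their values. For a $\tau_1$-closed set $C$, put $\Theta_0(C)=\mathrm{cl}_1(C\cap\mathsf p)\cap\mathrm{cl}_1(C\cap\mathsf n)$. Since $K\le\mathsf p$ and $\bar K\le\mathsf n$, we have
$$
\Theta(C)\subseteq\Theta_0(C)\subseteq C. \tag{3}
$$

Let $c_0=\langle F\rangle$, or the whole space if $F$ is absent. For $1\le\nu<\omega^\gamma$, define $\theta_\nu$ and $c_\nu=\langle\theta_\nu\rangle$ by
$$
\theta_{\nu+1}=\begin{cases}H^\uparrow\wedge c_\nu&\text{if $H$ is exact},\\ \mathsf p\wedge{!\langle H^\uparrow\wedge c_\nu\rangle}&\text{if $H$ is approximating},\end{cases}
\qquad
\theta_\lambda=\mathsf p\wedge\bigwedge_{1\le\nu<\lambda}c_\nu\quad\text{at limits}.
$$
By the induction hypothesis for $H$ and $F$, each $\theta_\nu$ has the value of a standard test of degree $e+a\cdot\nu$. We claim that
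$$
C^{2\cdot\nu+1}\subseteq c_\nu\subseteq C^\nu. \tag{4}
$$

This is clear for $\nu=0$. If it holds for $\nu$, then $c_\nu\subseteq c_0$. So $c_{\nu+1}$ is $\Theta(c_\nu)$ or $\Theta_0(\Theta(c_\nu))$, according to the kind of $H$. By (3) it lies between $\Theta^2(c_\nu)$ and $\Theta(c_\nu)$, which gives (4) for $\nu+1$. At a limit $\lambda$ we have $2\cdot\lambda=\lambda$ and $\bigcap_{\nu<\lambda}c_\nu=C^\lambda$. So $c_\lambda=\Theta_0(C^\lambda)$, and (3) applies again.

By (4), the sets $\mathsf p\wedge c_\nu$ for $1\le\nu<\omega^\gamma$ form a base of the value of the description. Since $\mathsf p=\mathsf p^\uparrow$ and $\exp(1)=1$, they are the values of standard tests of degrees $e+a\cdot\nu+1$. These degrees are cofinal in $e+a\cdot\omega^\gamma$. ∎

**Lemma 5.4.** Every ordinal $1\le d<E$ is the weight of an exact description $F$. Each truncation of $F$ is an exact description whose weight is small and at most $d$.

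*Proof.* We prove the first claim by induction on $d$, together with the claim that $d$ has an approximating description when $\operatorname{cf}d=\omega$.

Write $d$ as in (1). There is a description $H$ for which the ordinal $a$ of rule 2 is $\omega_1^\alpha$. Take $H=\mathsf p$ if $\alpha=0$. Take an approximating description of $\alpha$ if $\operatorname{cf}\alpha=\omega$. Otherwise take an exact description of the ordinal $b<d$ with $\exp(b)=\omega_1^\alpha$. If $e>0$, take also an exact description of $e$. Apply rule 2(a) if $\gamma=0$, and rule 2(b) otherwise. The result has weight $d$, and is approximating exactly when $\operatorname{cf}d=\omega$. In that case rule 3 gives an exact description as well.

Truncation only lowers the exponents in rule 2(b) to finite numbers. The operations that compute weights are monotone, and with finite exponents they preserve smallness. ∎

*Proof of Theorem 3.2(1).* Let $L$ be weak, and suppose that $d=\deg L$ is not small. By Theorem 2.1 there is a Büchi automaton with states $q,q'$ such that $L_q=L$ and $L_{q'}=L^c$. Read $\mathsf p$ as $q$ and $\mathsf n$ as $q'$.

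Let $F$ be an exact description of weight $d$. By Lemma 5.4, every $F^{(N)}$ has a small weight $d_N\le d$, and so $d_N<d$. By Lemmas 5.3 and 5.1, $L$ satisfies $F^{(N)}$ and $\bar F^{(N)}$ for every $N$. Thus $F$ and $\bar F$ are robust. By Theorem 4.5, $L$ satisfies both. Lemmas 5.3 and 5.1 now give $\deg L>d$, a contradiction. ∎

## 6. From Wadge degrees to languages

It remains to construct a weak language of each small degree. We do this on all strata at once, so that exponentiation becomes a change of stratum.

A map is *$k$-measurable* if preimages of open sets are $\mathbf\Sigma^0_k$. For a conciliatory set $A$, let $W_k(A)$ be the class of preimages of $A$ under $k$-measurable maps from spaces. Let $W_k({<}d)$ be the union of the classes $W_k(A)$ with $\deg A<d$. By $\mathbf\Pi^0_0$ we mean the clopen sets. The next lemma is standard (see [6, 21]), and we include its proof for completeness.

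**Lemma 6.1.**

1. $W_k(A+B)$ consists of the sets that agree with $Z_A$ on $U^+$, with $Z_A^c$ on $U^-$, and with $Z_B$ elsewhere. Here $Z_A\in W_k(A)$, $Z_B\in W_k(B)$, and $U^+,U^-$ are disjoint $\mathbf\Sigma^0_k$ sets.
2. $W_k(\sup_iA_i)$ consists of the sets $\bigcup_i(Z_i\cap U_i)$, where $Z_i\in W_k(A_i)$ and the $U_i$ are pairwise disjoint $\mathbf\Sigma^0_k$ sets.
3. $W_k(A^\sim)=W_{k+1}(A)$.

*Proof.* The sets $A+B$ and $\sup_iA_i$ have the stated forms with $k=1$. Taking preimages gives one inclusion in (1) and (2).

For the converse, write the given $\mathbf\Sigma^0_k$ sets as unions of $\mathbf\Pi^0_{k-1}$ pieces, and examine one piece per output letter. Until a piece containing the input is found, copy the map for $Z_B$ in (1), and output blanks in (2). Then output the appropriate sign or index, and copy the corresponding map from its beginning. The resulting map is $k$-measurable.

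In (3), one inclusion follows by composing with $\mathrm{er}$. For the other, let $g$ be $(k+1)$-measurable. The set where the $n$-th letter of $g$ is $\ell$ has the form $\bigcup_i\bigcap_jB_{n,\ell,i,j}$, with all $B_{n,\ell,i,j}\in\mathbf\Delta^0_k$. At step $s$, guess the $n$-th letter by taking the first pair $(\ell,i)$ such that the input lies in $B_{n,\ell,i,j}$ for all $j<s$. For each $n$ the guesses are eventually correct.

Maintain a written list of the first $s$ guesses. At each step, erase its nonblank entries from the first changed guess onwards, and write the missing guesses. The letters never erased are the nonblank letters of $g(x)$. Each output letter depends on finitely many guesses, so the map is $k$-measurable. ∎

A weak language $L$ *realises $d$ at level $k$* if it is Wadge complete for some $W_k(A)$ with $\deg A=d$. For $d$ of cofinality $\omega$, it *approximates $d$ at level $k$* if there is a weak set $O\supseteq L$ such that:

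- $O$ is a disjoint union of clopen sets $O_n$, with $L\cap O_n\in W_k({<}d)$;
- every set in $W_k({<}d)$ reduces to $L$ by a continuous map with values in $O$.

For limit $d$, the class $W_k({<}d)$ is closed under intersection with clopen sets, by Lemma 6.1(1) with $B=\emptyset$.

**Lemma 6.2.** At every level $k$:

1. If $e$ and $a$ are realised, so is $e+a$. If $e$ is realised and $a$ is approximated, then $e+a$ is approximated.
2. If $a$ is realised, then $a\cdot\omega$ is approximated.
3. If $d$ is approximated, then $d$ is realised.

*Proof.* Write $t_i=t.0^i1$. These subtrees can be chosen independently of each other and of the labels on the leftmost branch. A wMSOL formula can quantify over $i$, count modulo $2$ along this branch, and test weak properties of the subtrees. So all languages defined below are weak.

Let $R$ be a weak $\mathbf\Pi^0_{k-1}$-complete language. Let $\mathrm{sel}(t)$ be the least $i$ with $t_i.0\in R$, if there is one. The sets $\mathrm{sel}^{-1}(i)$ are disjoint $\mathbf\Delta^0_k$ sets.

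Suppose that disjoint $\mathbf\Sigma^0_k$ sets $U_j$ are given. Write them as unions of $\mathbf\Pi^0_{k-1}$ pieces $F_0,F_1,\dots$, with $F_i\subseteq U_{j(i)}$. Let $f(x)$ be a tree $t$ in which $t_i.0$ is the image of $x$ under a reduction of $F_i$ to $R$. Then $\mathrm{sel}(f(x))$ is defined iff $x\in\bigcup_jU_j$, and if it equals $i$ then $x\in U_{j(i)}$.

Define the *sign* of $t$ to be $+$ if $\mathrm{sel}(t)$ is even, $-$ if it is odd, and undefined otherwise. By alternating the pieces, any two disjoint $\mathbf\Sigma^0_k$ sets become the preimages of the two signs under one continuous map.

(1) Let $L_e$ and $L_a$ be the given languages. If $t_0$ has no sign, accept $t$ iff $t_1\in L_a$. If its sign is $+$, accept iff $t_2\in L_e$. If its sign is $-$, accept iff $t_2\notin L_e$. By Lemma 6.1(1), this language realises $e+a$ when $L_a$ realises $a$.

If $L_a$ approximates $a$ with the set $O$, intersect the language with $\{t:t_1\in O\}$. On each clopen set $\{t:t_1\in O_n\}$, Lemma 6.1(1) places the result in $W_k({<}e+a)$. The same lemma gives the required reductions, because the ordinals $e+a'$ with $a'<a$ are cofinal in $e+a$.

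(2) Let $L$ realise $a$. Let $O_n$ be the set of trees whose first $\mathtt b$ on the leftmost branch is at depth $n$, and reject the trees outside $\bigcup_nO_n$. For $t\in O_n$, let $i$ be the least index below $n$ such that $t_i.0$ has no sign, or $i=n$ if there is none. Count the indices $j<i$ for which $t_j.0$ has sign $-$. Accept $t$ iff $t_i.1\in L$ and the count is even, or $t_i.1\notin L$ and the count is odd.

On $O_n$ this is construction (1) iterated $n$ times, so it is complete for the class $W_k(B)$ of a set $B$ of degree $a\cdot(n+1)$. Hence the language approximates $a\cdot\omega$.

(3) Let $L$ approximate $d$. Choose conciliatory sets $A_i$ with degrees increasing to $d$. By Lemma 6.1(2), $W_k(\sup_iA_i)$ consists of the countable unions $\bigcup_j(Z_j\cap U_j)$, with $Z_j\in W_k({<}d)$ and disjoint $U_j\in\mathbf\Sigma^0_k$.

Accept $t$ iff $i=\mathrm{sel}(t)$ is defined and $t_i.1\in L$. This language is such a union, over the sets $\{t:\mathrm{sel}(t)=i,\ t_i.1\in O_n\}$. Conversely, any such union reduces to it. Use the map $f$ above, and put in $t_i.1$ the image of $x$ under a reduction of $Z_{j(i)}$ to $L$. ∎

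*Proof of Theorem 3.2(2).* We show by induction that every small $d\ge1$ is realised at all levels, and is approximated at all levels if $\operatorname{cf}d=\omega$. Write $d=e+\omega_1^\alpha\cdot\omega^n$ as in (1).

We first treat $a=\omega_1^\alpha$. If $\alpha=0$, the empty language realises $a$. Otherwise there are two cases.

- Suppose that $a=\exp(b)$ with $b<d$. Then $b$ is small. By Lemma 6.1(3), a language realising $b$ at level $k+1$ realises $a$ at level $k$.
- Suppose that $\operatorname{cf}\alpha=\omega$. The same lemma gives $W_{k+1}({<}\alpha)=W_k({<}a)$. So $a$ is approximated at level $k$, and it is realised by Lemma 6.2(3).

Applying parts (2) and (3) of Lemma 6.2 $n$ times gives the claim for $a\cdot\omega^n$. If $e>0$, part (1) then gives it for $d$.

A language realising $d$ at level $1$ is Wadge equivalent to a conciliatory set of degree $d$. Its complement is weak and represents the other class of the pair. ∎

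## 7. Conclusions

We have listed the Wadge degrees of wMSOL properties of trees. The list has order type $\varepsilon_0$, and each of its gaps comes from a coefficient reaching $\omega^\omega$. The stratified model lets us treat all coefficients in the same way, wherever they occur in the normal form.

The threshold $\omega^\omega$ has two causes. Iterations of length $\omega^\gamma$ distribute over finite unions, so a formula can follow a run of the automaton without changing its shape. A shape has finitely many labellings by states, so one finite exponent detects all the labellings that are not robust.

The proof is not effective. It gives neither an algorithm for computing the degree nor an explicit bound on its coefficients in terms of the automaton. It also relies on Büchi automata for both a language and its complement, so it does not address the degrees of non-Borel regular languages.
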